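\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Symplectic Branching Algebra]{A Direct Proof of the Basis Theorem for the Symplectic Group Branching Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim and Yacobi showed that the branching algebra $\B$ for the restriction from $Sp_{2n}(\C)$ to $Sp_{2n-2}(\C)$ is an algebra with straightening law, with a basis of standard monomials in certain minors. We give a short elementary proof. A homogeneous element of $\B$ is written as a Laurent polynomial in the minors, and one row operation shows that each factor of the denominator cancels. The proof uses no branching rule, character formula or tableau combinatorics, and the symplectic branching rule comes out as a corollary. We also recover the action of $SL_2\times\cdots\times SL_2$ on $\B$, its weight basis, and the toric degeneration of $Spec(\B)$.
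\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a reductive subgroup of a complex reductive group $G$. The way an irreducible $G$-module $V$ decomposes under $H$ is recorded by the \textit{multiplicity spaces} $Hom_H(W,V)$, one for each irreducible $H$-module $W$. When the groups are connected, these spaces are the graded pieces of a single ring of functions on $G$, the \textit{branching algebra}.

This paper concerns the branching algebra $\B$ of $(Sp_{2n}(\C),Sp_{2n-2}(\C))$. The main theorem of Kim and Yacobi \cite[Section 3]{KY12} says that $\B$ is an algebra with straightening law (ASL) on a lattice of $4n-2$ minors. In our notation these minors are $a_i,b_i$ for $i<n$ and $x_i,y_i$ for $i\leq n$. The straightening relations are
$$
a_ib_i=y_{i+1}x_i-x_{i+1}y_i ,
$$
and the monomials containing no product $a_ib_i$ form a basis. We prove this theorem in two steps. First, every homogeneous element of $\B$ is a Laurent monomial in the $a_i$ times a polynomial $p$ in the $x_i,y_i$. Second, if $a_i^c$ occurs in the denominator, then evaluation along a curve on which $a_i$ has a simple zero shows that $(y_{i+1}x_i-x_{i+1}y_i)^c$ divides $p$. The relation then trades this factor and the denominator for $b_i^c$.

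\medskip

The argument in \cite{KY12} is a dimension count. It matches standard monomials with interlacing patterns by way of tableaux, and it takes the dimensions of the multiplicity spaces from the symplectic branching rule. That rule is a substantial theorem in its own right (see, e.g., \cite{Le71, Zh73, Pr94, WY09, RS23}). Another approach to $\B$ is Yacobi's isomorphism with a branching algebra for general linear groups \cite[Theorem 3.1]{Ya10}. It rests on Zhelobenko's theorem \cite{Zh73} that an irreducible module is the solution space of a system of differential equations, the indicator system. Artamonov \cite{Ar16} uses the same theorem to express the $Sp_{2n-2}$ highest weight vectors through the same minors. The proof given here needs none of these results and does not involve irreducible representations. Apart from linear algebra and basic facts about polynomials and torus weights, it uses only the density of the big cell.

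Both steps have antecedents. The first is a form of Zhelobenko's method of $Z$-invariants: he observed that an $Sp_{2n-2}$ highest weight vector, restricted to unitriangular matrices, depends only on the two middle columns. The second corresponds to the easy direction of his theorem on indicator systems, recast as a statement about divisibility. Orders of poles along principal minors are used to study other branching algebras by Francone \cite{Fr23} and Fei \cite{Fe26}. The exchange of a denominator $a_i$ for a factor $b_i$ is familiar from upper bounds of cluster algebras \cite{BFZ05}. Our contribution is the short argument that combines these ideas; the statements about $\B$ that it proves are known.

\medskip

Section 2 defines $\B$ and attaches a polynomial to each of its homogeneous elements. Section 3 carries out the two steps, proves the basis theorem (Theorem \ref{main}), and deduces the branching rule.

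The last two sections are applications. In Section 4 we write down Yacobi's action of a product of $SL_2$'s on $\B$ and identify its weight basis. In Section 5 we write down a flat family joining $\B$ to a Hibi algebra. This reproves the other two theorems of \cite{KY12}.

\section{The branching algebra of $(Sp_{2n}(\C),Sp_{2n-2}(\C))$}

In this section we fix notation, mostly that of \cite{KY12}, and restrict the elements of $\B$ to an explicit family of matrices. Throughout, $n\geq 2$.

\subsection{Symplectic Groups}

Let $Q_k$ be the $k\times k$ matrix with ones on the antidiagonal and zeros elsewhere. Using blocks of sizes $n-1,2,n-1$, put
$$
\Omega=\begin{bmatrix}0&0&Q\\0&\epsilon&0\\-Q&0&0\end{bmatrix},
\qquad Q=Q_{n-1},\qquad
\epsilon=\begin{bmatrix}0&1\\-1&0\end{bmatrix},
$$
and let $G_n=\{g: g\Omega g^{T}=\Omega\}=Sp_{2n}(\C)$. Write $U_n$, $U_n^-$ and $T_n$ for its subgroups of upper unitriangular, lower unitriangular and diagonal matrices. For $t=\diag(t_1,\dots,t_n,t_n^{-1},\dots,t_1^{-1})$ and $F=(f_1,\dots,f_n)$ we put $t^F=\prod t_i^{f_i}$. The subgroup $G_{n-1}\cong Sp_{2n-2}(\C)$ consists of the elements fixing the standard basis vectors numbered $n$ and $n+1$. We set $U_{n-1}=U_n\cap G_{n-1}$ and $T_{n-1}=T_n\cap G_{n-1}$. The one fact we quote about $G_n$ is that the big cell $U_n^-T_nU_n$ is Zariski dense \cite[Section 28.5]{Hu75}.

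For an $(n-1)\times 2$ matrix $M$ and $h\in SL_2$, define
$$
s(M,h)=
\begin{bmatrix}\one&0&0\\0&h&0\\0&0&\one\end{bmatrix}
\begin{bmatrix}\one&M&X\\0&\one&Y\\0&0&\one\end{bmatrix},
\qquad Y=\epsilon M^TQ,\quad X=\tfrac12 MY .
$$
Both factors lie in $G_n$. For the second this amounts to the identities $QY^T+M\epsilon=0$ and $QX^T+M\epsilon M^T-XQ=0$, which follow from $Q^2=\one$ and $\epsilon^T=-\epsilon$.

We write $u_1,\dots,u_{n-1}\in\C^2$ for the rows of $M$, and $u_n$ for the first row of $h$. Every $u=(u_1,\dots,u_n)$ with $u_n\neq0$ arises in this way. The upper left $n\times(n+1)$ corner of $s(M,h)$ is
\begin{equation}\label{corner}
\left[\begin{array}{ccc|c}
1&&&u_1\\
&\ddots&&\vdots\\
&&1&u_{n-1}\\
0&\cdots&0&u_n
\end{array}\right].
\end{equation}

\begin{lemma}\label{dense}
Let $S$ be the set of all matrices $s(M,h)$. Then $U_n^-T_n\,S\,U_{n-1}$ is dense in $G_n$.
\end{lemma}

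\begin{proof}
Any $g\in U_n$ has the same two middle columns as some $s=s(M,h)$ with $h$ upper unitriangular. Then $s^{-1}g\in U_n\cap G_{n-1}=U_{n-1}$. So our set contains the big cell.
\end{proof}

\subsection{The Algebra $\B$}

\begin{definition}
The \textbf{branching algebra} $\B$ consists of the regular functions on $G_n$ that are invariant under $U_n^-$ on the left and $U_{n-1}$ on the right. For $D=(d_1,\dots,d_{n-1})\in\Z^{n-1}$ and $F=(f_1,\dots,f_n)\in\Z^n$, let
$$
\B(D,F)=\{\phi\in\B:\ \phi(tgt')=t^F(t')^D\phi(g)\text{ for all }t\in T_n,\ t'\in T_{n-1}\}.
$$
\end{definition}

The tori normalize the two unipotent groups, so $\B$ is the direct sum of the weight spaces $\B(D,F)$. When $D$ and $F$ are Young diagrams, $\B(D,F)$ is the multiplicity space of the irreducible $G_{n-1}$-module of highest weight $D$ in the irreducible $G_n$-module of highest weight $F$ (see \cite[Theorem 12.1.5]{GW09}). We need this only to interpret Corollary \ref{rule}.

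It is convenient to record $(D,F)$ by the successive differences of the sequence $f_1,d_1,f_2,\dots,d_{n-1},f_n,d_n$, where $d_n=0$:
\begin{equation}\label{km}
k_i=f_i-d_i\quad(1\leq i\leq n),\qquad m_i=d_i-f_{i+1}\quad(1\leq i\leq n-1).
\end{equation}
These integers determine $(D,F)$.

\begin{lemma}\label{poly}
For $\phi\in\B(D,F)$ there is a unique polynomial $p_\phi$ on $(\C^2)^n$ such that
$$\phi(s(M,h))=p_\phi(u_1,\dots,u_n).$$
It is homogeneous of degree $k_i$ in $u_i$ for each $i$.
\end{lemma}

\begin{proof}
Two elements of $SL_2$ with the same first row differ by a lower unitriangular factor on the left. By $U_n^-$-invariance, $\phi(s(M,h))$ therefore depends only on $u$. If $u_n=(\xi,\eta)$, we may take the second row of $h$ to be $(0,\xi^{-1})$ when $\xi\neq0$, and $(-\eta^{-1},0)$ when $\eta\neq 0$. So this function of $u$ lies in $\C[u][\xi^{-1}]\cap\C[u][\eta^{-1}]=\C[u]$.

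Let $t\in T_n$, and let $t'\in T_{n-1}$ have the same entries $t_1,\dots,t_{n-1}$. The map $s\mapsto ts(t')^{-1}$ preserves $S$ and replaces each $u_i$ by $t_iu_i$. It multiplies the value of $\phi$ by $\prod t_i^{f_i-d_i}$, which gives the degrees.
\end{proof}

\section{Standard monomial theory for $\B$}

In this section we introduce the generators of $\B$ and prove the basis theorem.

\subsection{The Lattice of Minors}

For a set $C$ of $r$ column indices, let $\delta_C(g)$ be the minor of $g\in G_n$ with rows $1,\dots,r$ and columns $C$. Put
\begin{align*}
a_i&=\delta_{\{1,\dots,i\}}, & b_i&=\delta_{\{1,\dots,i-1,n,n+1\}} &&(1\leq i\leq n-1),\\
x_i&=\delta_{\{1,\dots,i-1,n\}}, & y_i&=\delta_{\{1,\dots,i-1,n+1\}} &&(1\leq i\leq n).
\end{align*}
In \cite{KY12} the minors $a_i,b_i,x_i,y_i$ are called $\delta_{I_i},\delta_{K_{i-1}},\delta_{J_{i-1}},\delta_{J'_{i-1}}$. They belong to $\B$. Indeed, $U_n^-$ adds to each row a combination of earlier rows, while $U_{n-1}$ fixes columns $n,n+1$ and adds to each of the first $n-1$ columns a combination of earlier columns.

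Write $v_i=(x_i,y_i)$, and let $[w,w']$ denote the determinant with rows $w,w'\in\C^2$. From (\ref{corner}) we read off that
\begin{equation}\label{values}
a_i=1,\qquad v_i=u_i,\qquad b_i=[u_i,u_{i+1}]\qquad\text{at } s(M,h).
\end{equation}

\begin{definition}[\cite{KY12}]
The \textbf{lattice} $\mathcal{L}$ is the set of these minors, with the partial order generated by
$$
x_{i+1}\prec y_{i+1}\prec a_i\prec x_i\prec y_i,\qquad y_{i+1}\prec b_i\prec x_i\qquad(1\leq i\leq n-1).
$$
A monomial $\delta_{C_1}\cdots\delta_{C_r}$ in $\mathcal L$ is \textbf{standard} if its factors are pairwise comparable. Its \textbf{shape} is $F/D$, where $f_i=\#\{j:|C_j|\geq i\}$ and $d_i=\#\{j: i\in C_j\}$, the latter for $i\leq n-1$.
\end{definition}

The only incomparable pairs are $\{a_i,b_i\}$. In multi-index notation, the standard monomials are thus
$$
a^\alpha b^\beta x^\kappa y^\lambda\qquad\text{with }\alpha_i\beta_i=0\text{ for all }i .
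$$
By scaling rows and columns we see that a monomial of shape $F/D$ lies in $\B(D,F)$. If $\omega_i=(1,\dots,1,0,\dots,0)$ has $i$ ones, then $a_i$ has shape $\omega_i/\omega_i$, $b_i$ has shape $\omega_{i+1}/\omega_{i-1}$, and $x_i,y_i$ have shape $\omega_i/\omega_{i-1}$. Hence $a^\alpha b^\beta x^\kappa y^\lambda$ has shape $F/D$ exactly when
\begin{equation}\label{shape}
m_i=\alpha_i-\beta_i,\qquad k_i=\kappa_i+\lambda_i+\beta_{i-1}+\beta_i
\end{equation}
for all $i$, where $\beta_0=\beta_n=0$. For a standard monomial the first equation is equivalent to
\begin{equation}\label{ab}
\alpha_i=\max(m_i,0),\qquad \beta_i=\max(-m_i,0).
\end{equation}

\begin{definition}[\cite{Ei80}]
The algebra $\B$ is an \textbf{ASL} on $\mathcal L$ over $\C$ if
\begin{enumerate}
\item the standard monomials are a basis of $\B$, and
\item the product of two incomparable elements of $\mathcal L$ is a linear combination of standard monomials, each having a factor smaller than both elements.
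\end{enumerate}
\end{definition}

\subsection{The Standard Monomial Basis}

The first step recovers $\phi$ from $p_\phi$.

\begin{proposition}\label{laurent}
Let $\phi\in\B(D,F)$. Wherever $a_1\cdots a_{n-1}\neq0$, we have
$$
\phi=a_1^{m_1}\cdots a_{n-1}^{m_{n-1}}\;p_\phi(v_1,\dots,v_n).
$$
\end{proposition}

\begin{proof}
Both sides are invariant under $U_n^-\times U_{n-1}$, and they agree on $S$ by (\ref{values}). The right side has degree $m_i+k_i=f_i-f_{i+1}$ in the minors of size $i<n$, and degree $k_n=f_n$ in those of size $n$. Replacing $g$ by $tg$, with $t\in T_n$, multiplies a minor of size $i$ by $t_1\cdots t_i$, so it multiplies both sides by $t^F$. Now apply Lemma \ref{dense}.
\end{proof}

For $\phi=b_i$ we have $m_i=-1$, $m_j=0$ for $j\neq i$, and $p_\phi=[u_i,u_{i+1}]$. The proposition then gives the \textit{straightening relation}
\begin{equation}\label{straight}
a_ib_i=[v_i,v_{i+1}]=y_{i+1}x_i-x_{i+1}y_i .
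\end{equation}

The second step shows that this example accounts for all denominators. Recall that the determinant $[u_i,u_{i+1}]$ is an irreducible polynomial.

\begin{proposition}\label{divide}
If $\phi\in\B(D,F)$ and $m_i<0$, then $[u_i,u_{i+1}]^{-m_i}$ divides $p_\phi$.
\end{proposition}

\begin{proof}
We may assume $p_\phi\neq0$. Write $p_\phi=[u_i,u_{i+1}]^c\,q$, where $[u_i,u_{i+1}]$ does not divide $q$. By the Nullstellensatz there is a point $w\in(\C^2)^n$ with $[w_i,w_{i+1}]=0$ at which $q$ and all the coordinates are nonzero. Since $q$ is homogeneous in its $i$-th argument, we can rescale $w_i$ so that $w_i=w_{i+1}$. Choose $s\in S$ with $u_j=w_j$ for $j\neq i$ and with $[u_i,u_{i+1}]=1$.

For $z\in\C$, let $A_z\in SL_n$ be the matrix of the row operation
$$
(R_i,R_{i+1})\longmapsto(zR_i+R_{i+1},\,-R_i),
$$
and put $g_z=\diag\bigl(A_z,\,Q_n(A_z^T)^{-1}Q_n\bigr)\,s$. Then $g_z\in G_n$, and its entries are polynomials in $z$. The operation has determinant one, so it changes only the minors in $\mathcal L$ of size $i$. By (\ref{corner}), at $g_z$ we have
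$$
a_i=z,\quad v_i=zu_i+u_{i+1}=w_i+zu_i,\qquad a_j=1,\quad v_j=w_j\quad(j\neq i).
$$
In particular $[v_i,v_{i+1}]=z$. For $z\neq0$, Proposition \ref{laurent} gives
$$
\phi(g_z)=z^{m_i+c}\;q(w_1,\dots,w_i+zu_i,\dots,w_n).
$$
The left side is a polynomial in $z$, and $q(w)\neq0$. Therefore $m_i+c\geq0$.
\end{proof}

\begin{example}
Let $n=3$, $F=(4,2,2)$ and $D=(3,1)$, so that $m=(1,-1)$ and $k=(1,1,2)$. Each $\phi\in\B(D,F)$ equals $a_1a_2^{-1}p(v_1,v_2,v_3)$ with $p$ of multidegree $(1,1,2)$. By Proposition \ref{divide}, $p=[u_2,u_3]\,q(u_1,u_3)$ with $q$ bilinear. So $\phi$ is $a_1b_2$ times a linear combination of $x_1x_3$, $x_1y_3$, $y_1x_3$ and $y_1y_3$.
\end{example}

\begin{theorem}[Kim--Yacobi]\label{main}
The algebra $\B$ is an ASL on $\mathcal L$ over $\C$. For every $(D,F)$, the standard monomials of shape $F/D$ form a basis of $\B(D,F)$.
\end{theorem}

\begin{proof}
Fix $(D,F)$, define $\alpha$ and $\beta$ by (\ref{ab}), and put $\pi(u)=\prod_i[u_i,u_{i+1}]^{\beta_i}$.

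Let $\phi\in\B(D,F)$. The determinants $[u_i,u_{i+1}]$ are pairwise coprime, so Proposition \ref{divide} gives $p_\phi=\pi q$ for a polynomial $q$. By Proposition \ref{laurent} and (\ref{straight}),
$$
\phi=a^{\alpha-\beta}\,\pi(v)\,q(v)=a^\alpha b^\beta\,q(v_1,\dots,v_n).
$$
Here $q$ is homogeneous of degree $k_i-\beta_{i-1}-\beta_i$ in its $i$-th argument. By (\ref{shape}), $\phi$ is a linear combination of standard monomials of shape $F/D$.

All standard monomials of this shape have the same factor $a^\alpha b^\beta$. By (\ref{values}), their restrictions to $S$ are $\pi(u)$ times distinct monomials in the coordinates of $u$. Hence they are linearly independent.

Summing over $(D,F)$ gives the first ASL axiom. The second is (\ref{straight}), since $x_{i+1}$ and $y_{i+1}$ are smaller than both $a_i$ and $b_i$.
\end{proof}

The relations (\ref{straight}) suffice to rewrite any monomial in terms of standard ones, because their right sides contain no $a_j$ or $b_j$. They are therefore defining relations for $\B$. We also obtain the branching rule.

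\begin{corollary}\label{rule}
With $d_0=\infty$ and $d_n=f_{n+1}=0$, put
$$r_i=\min(d_{i-1},f_i)-\max(d_i,f_{i+1})\qquad(1\leq i\leq n).$$
If some $r_i$ is negative, then $\B(D,F)=0$. Otherwise, with $\alpha,\beta$ as in (\ref{ab}), the map $q\mapsto a^\alpha b^\beta q(v_1,\dots,v_n)$ is an isomorphism from the space of polynomials of multidegree $(r_1,\dots,r_n)$ onto $\B(D,F)$. In both cases $\dim\B(D,F)$ is the number of $E=(e_1,\dots,e_n)\in\Z^n$ such that
$$f_i\geq e_i\geq f_{i+1}\quad\text{and}\quad d_{i-1}\geq e_i\geq d_i\qquad(1\leq i\leq n).$$
\end{corollary}

\begin{proof}
We have $f_i-\beta_{i-1}=\min(d_{i-1},f_i)$ and $d_i+\beta_i=\max(d_i,f_{i+1})$. So the second equation of (\ref{shape}) reads $\kappa_i+\lambda_i=r_i$. Its nonnegative solutions correspond to the allowed values of $e_i$ through $e_i=\max(d_i,f_{i+1})+\kappa_i$.
\end{proof}

\begin{remark}
In the definition of $s(M,h)$ one can take $X=NQ$ instead, where $N$ is the strictly upper triangular part of $M\epsilon M^T$. This avoids division by $2$, and the proof of Theorem \ref{main} then works over any algebraically closed field.
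\end{remark}

\section{The standard monomials as a weight basis}

In this section we construct the action of $L=SL_2\times\cdots\times SL_2$ ($n$ factors) on $\B$ that was found in \cite[Theorem 3.5]{Ya10}, and we recover the description of its weight basis in \cite[Section 4]{KY12}.

The \textit{natural action} of $h\in SL_2$ on $\B$ is right translation by $\diag(\one,h,\one)$. It fixes $a_i$ and $b_i$ and replaces each $v_i$ by $v_ih$. An \textit{order type} $\sigma$ is a choice, for each $i<n$, of one of the conditions $d_i\geq f_{i+1}$ or $d_i\leq f_{i+1}$. Let $\B(\sigma)$ be the sum of the $\B(D,F)$ that satisfy the chosen conditions. By Theorem \ref{main} and (\ref{ab}), $\B(\sigma)$ is a polynomial ring. Its generators are all the $x_j,y_j$ and, for each $i<n$, either $a_i$ (for the first condition) or $b_i$ (for the second).

Theorem \ref{main} allows us to define a representation $\Phi$ of $L$ on $\B$ by
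$$
\Phi(h_1,\dots,h_n)\bigl(a^\alpha b^\beta q(v_1,\dots,v_n)\bigr)=a^\alpha b^\beta q(v_1h_1,\dots,v_nh_n),
$$
where $q$ is any polynomial and $\alpha_i\beta_i=0$ for all $i$. Let $V_r$ be the irreducible $SL_2$-module of binary forms of degree $r$, and let $T_L$ be the diagonal torus of $L$.

\begin{theorem}[Yacobi; Kim--Yacobi]
The representation $\Phi$ is the only representation of $L$ on $\B$ such that
\begin{enumerate}
\item each nonzero $\B(D,F)$ is a submodule isomorphic to $V_{r_1}\otimes\cdots\otimes V_{r_n}$;
\item $L$ acts on each $\B(\sigma)$ by algebra automorphisms;
\item the diagonal $SL_2\subset L$ acts by the natural action.
\end{enumerate}
Up to scalars, the standard monomials of shape $F/D$ form the only basis of $\B(D,F)$ that consists of $T_L$ weight vectors.
\end{theorem}

\begin{proof}
For $\Phi$, property (1) is Corollary \ref{rule}, while (2) and (3) follow from the descriptions of $\B(\sigma)$ and of the natural action above.

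Conversely, take any representation with the three properties. By (1), $L$ fixes $a_i$ and $b_i$, and it acts on the component $\C x_i+\C y_i$ through its $i$-th factor. By (3), this action is $v_i\mapsto v_ih_i$. By (2), the representation agrees with $\Phi$ on every $\B(\sigma)$, and these subalgebras span $\B$.

Finally, the standard monomial $a^\alpha b^\beta x^\kappa y^\lambda$ has $T_L$ weight $\kappa-\lambda$. The shape determines $\alpha$, $\beta$ and $\kappa+\lambda$, so distinct standard monomials of one shape have distinct weights.
\end{proof}

The representation of \cite{Ya10} has all three properties, so it equals $\Phi$. We list (3) among the conditions for uniqueness because (1) and (2) are preserved by twisting with an inner automorphism of $L$.

\section{Toric Degeneration of $\B$}

In this section we deduce the degeneration theorem of \cite[Section 5]{KY12}. Let $P$ be the polynomial ring in variables $A_i,B_i,X_i,Y_i$, one for each element of $\mathcal L$. Since $a_i\wedge b_i=y_{i+1}$ and $a_i\vee b_i=x_i$, the \textit{Hibi algebra} of $\mathcal L$ is
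$$
\mathcal H=P/(A_iB_i-Y_{i+1}X_i:\ 1\leq i\leq n-1).
$$
The Hibi algebra of a finite distributive lattice is an affine semigroup ring \cite{Hi87}, so $Spec(\mathcal H)$ is a toric variety.

\begin{theorem}[Kim--Yacobi]
The algebra
$$
\mathcal R=P[z]/(A_iB_i-Y_{i+1}X_i+zX_{i+1}Y_i:\ 1\leq i\leq n-1)
$$
is flat over $\C[z]$. Its fiber at $z=0$ is $\mathcal H$, and its fiber at any nonzero $z\in\C$ is isomorphic to $\B$.
\end{theorem}

\begin{proof}
For a commutative ring $R$, the ring $R[A,B]$ is free over $R[AB]$ with basis $1,A^j,B^j$ $(j\geq1)$. Hence $R[A,B]/(AB-c)$ is free over $R$ for every $c\in R$. We obtain $\mathcal R$ from $\C[z,X_1,Y_1,\dots,X_n,Y_n]$ by $n-1$ extensions of this kind, so $\mathcal R$ is free over $\C[z]$.

The fiber at $0$ is $\mathcal H$ by definition. For $z\neq0$, the substitution $X_i\mapsto z^{-i}X_i$, $B_i\mapsto z^{-i}B_i$ turns the relations of the fiber into nonzero multiples of the defining relations (\ref{straight}) of $\B$.
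\end{proof}

\end{document}
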